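\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Stable coherent systems on the projective line]{The existence problem for stable coherent systems on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

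\begin{abstract}
For every type $(n,d,k)$, we determine all the values of $\alpha$ for which there is an $\alpha$-stable coherent system of that type on the projective line. The answer is governed by a binary tree of exceptional coherent systems. It follows that two conjectures of Newstead and Teixidor i Bigas are false. The second of them is true when $k/n$ exceeds the golden ratio, and this constant is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A coherent system of type $(n,d,k)$ on a curve consists of a vector bundle of rank $n$ and degree $d$ together with a $k$-dimensional space of its sections. Its stability depends on a parameter $\alpha>0$, and the first question about the moduli space $G(\alpha;n,d,k)$ of $\alpha$-stable systems is whether it is empty. We refer to \cite{kn,bgmn} for the general theory.

On the projective line, Lange and Newstead \cite{ln1} proved that the $\alpha$ for which $G(\alpha;n,d,k)\ne\emptyset$ form an open interval, and they computed this interval for $k\le3$ \cite{ln1,ln2}. Newstead and Teixidor i Bigas \cite{nt} took up the case $k>n$. They settled it when $n$ divides $d$. For other degrees they obtained necessary conditions and sufficient conditions, and made two conjectures. Our object is to compute the interval for all $(n,d,k)$.

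We translate the problem into one about a quiver with three vertices, using King's notion of stability \cite{king}; closely related quivers occur in linear systems theory \cite{bader}. The work of Kac \cite{kac} and Schofield \cite{s1,s2} then becomes available. It provides a recursive test for any single dimension vector, and Derksen and Weyman \cite{dw1,dw2} have shown how exceptional sequences control Schur roots and cones of stability parameters, in particular for three vertices. The form of our explicit solution is modelled on the theory of sheaves on $\PP^2$. From there we borrow the triads and inequalities of Dr\'ezet and Le Potier \cite{dlp}, the use of a Markov equation \cite{rud}, and the idea of Coskun, Huizenga and Woolf \cite{chw} that each edge of a two-dimensional cone is determined by one associated exceptional object. For the Euler form and Serre functor of coherent systems in positive genus, see \cite{fn}.

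Section \ref{pre} reviews what is known and section \ref{state} states our results. The translation is carried out in section \ref{quiver}, and necessary conditions are derived in section \ref{nec}. In section \ref{exist1} we show that these conditions are sufficient when the expected dimension is at least $2$, which proves Theorems \ref{t1} and \ref{t2}. The remaining types are classified in section \ref{exist2} (Theorem \ref{t3}). Section \ref{large} deals with large $\alpha$ and with the conjectures (Theorems \ref{t4} and \ref{t5}).

The ground field is $\CC$, all bundles are on $\PP^1$, and $\alpha$ is always positive. The letter $v$ denotes a type $(n,d,k)$ with $n,d,k\ge1$. Little is lost by this, since for $k=0$ or $d\le0$ the only $\alpha$-stable systems are $(\cO(a),0)$ and $(\cO,H^0(\cO))$. We write $\phi=\frac{1+\sqrt5}2$.

\section{Review of known results}\label{pre}

\subsection{Definitions}
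The $\alpha$-slope of a coherent system $(E,V)$ of type $v$ is $\mu_\alpha(v)=(d+\alpha k)/n$. The system is \emph{$\alpha$-stable} if all its non-zero proper subsystems have smaller $\alpha$-slope. We put
\[I(v):=\{\alpha>0\mid G(\alpha;n,d,k)\ne\emptyset\},\qquad\beta(v):=k(d+n-k)-n^2+1.\]

\subsection{Coherent systems on $\PP^1$}
If $(E,V)$ is $\alpha$-stable of type $v$, then $E$ is globally generated, and $G(\alpha;n,d,k)$ is smooth and irreducible of dimension $\beta(v)$ \cite[Lemma 3.1 and Theorem 3.2]{ln1}. The main existence results for $k>n$ are as follows; our proofs do not use them.

\begin{theorem}\cite[Theorems 3.1 and 3.2]{nt}
Let $k>n\ge2$ and $d=an-t$ with $0\le t<n$.
\begin{itemize}
\item If $t=0$ and $\beta(v)\ge0$, then $I(v)=\,]0,\infty[$.
\item If $t>0$ and $\alpha\in I(v)$, then $k<an$ and $\alpha>\max\{\frac tk,\frac{n-t}{an-k}\}$.
\item If $t>0$, $k<an$ and either $k\le d$ or $a\ge t$, then $I(v)$ contains all large $\alpha$.
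\end{itemize}
\end{theorem}

In the next two statements, $d=an-t$ with $a\ge2$ and $0<t<n$, and $k\ge n$.

\begin{conj}\label{conj1}\cite[Conjecture 3.6]{nt}
If $\beta(v)\ge0$, then $I(v)\ne\emptyset$ exactly when
\begin{itemize}
\item[(a)] $at<k<an$ and $(a-1)t\le a(an-k)+(a-2)n$, or
\item[(b)] $k\le at$.
\end{itemize}
\end{conj}

\begin{conj}\label{conj2}\cite[Conjecture 3.7]{nt}
If the interval $I(v)$ is non-empty, it is unbounded.
\end{conj}

\subsection{Some facts about quivers}
Let $Q$ be a connected quiver with three vertices and no oriented cycles which is not of Dynkin type. The \emph{class} of a representation is its class in the Grothendieck group $\ZZ^3$. Classes of non-zero representations are called \emph{effective}. If $Y$, $Z$ have classes $y$, $z$, then
\[\chi(y,z):=\dim\Hom(Y,Z)-\dim\Ext^1(Y,Z)\]
is bilinear in $y$ and $z$, and $\Ext^2(Y,Z)=0$. We put $q(y):=\chi(y,y)$, and write $Y\perp Z$ if $\Hom(Y,Z)=\Ext^1(Y,Z)=0$.

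A class $y$ is a \emph{Schur root} if $\End Y=\CC$ for some $Y$ of class $y$. This implies $q(y)\le1$. If moreover $q(y)=1$, then $y$ and $Y$ are called \emph{exceptional}; in this case $Y$ is unique and we denote it by $X_y$.

For a real linear form $\theta$ with $\theta(y)=0$, we call $Y$ \emph{$\theta$-stable} (\emph{$\theta$-semistable}) if $\theta<0$ ($\theta\le0$) on the classes of all its non-zero proper subrepresentations. A stable $Y$ has $\End Y=\CC$. The representations of class $y$ are parametrised by a vector space, in which those having a subrepresentation of a given class form a closed set. Stability and semistability are therefore open conditions, as is the relation $\perp$. Note that
\begin{equation}\label{perp}
\begin{gathered}
\text{if $Y\perp Z$, then $Z$ is $\chi(y,\cdot)$-semistable}\\
\text{and $Y$ is $(-\chi(\cdot,z))$-semistable,}
\end{gathered}
\end{equation}
because $\Hom(Y,Z')=0$ for $Z'\subset Z$ and $\Ext^1(Y',Z)=0$ for $Y'\subset Y$.

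\begin{prop}\label{general}\cite{kac}, \cite[Theorems 3.3 and 6.1]{s2}
Let $y$, $z$ be effective classes and put $\kappa_y:=\chi(y,\cdot)-\chi(\cdot,y)$.
\begin{itemize}
\item[(i)] If $\Ext^1(Y,Z)=0$ for some $Y$, $Z$ of classes $y$, $z$, then every representation of class $y+z$ has a subrepresentation of class $y$.
\item[(ii)] If $y$ is a Schur root, the general representation of class $y$ is $\kappa_y$-stable.
\item[(iii)] If $y$ is not a Schur root, the general representation of class $y$ has the form $Y_1\oplus Y_2$ with $Y_1,Y_2\ne0$ and $\Ext^1(Y_1,Y_2)=0$.
\end{itemize}
\end{prop}

\begin{prop}\label{kron}\cite{gl,s1,kac}
Let $c$ be exceptional. The category $X_c^\perp:=\{Y\mid X_c\perp Y\}$ is closed under kernels, cokernels and extensions, and is equivalent to the category of representations of a quiver with two vertices and no oriented cycles. The classes of its two simple objects form a basis of the lattice $\{y\mid\chi(c,y)=0\}$. If $y$ is an effective class in this lattice with $q(y)\le1$, then
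\begin{itemize}
\item the general representation of class $y$ lies in $X_c^\perp$;
\item if $q(y)<0$, then $y$ is a Schur root;
\item if $q(y)=0$, then $y$ is a Schur root if and only if it is primitive.
\end{itemize}
The same holds for $\{Y\mid Y\perp X_c\}$ and the lattice $\{y\mid\chi(y,c)=0\}$.
\end{prop}

Here the first item holds because $q$ takes the form $s^2+t^2-Nst$ with $N\ge0$ in the given basis, so that $q\le1$ forces $st\ge0$. The other two are Kac's description of the Schur roots of generalised Kronecker quivers.

An \emph{exceptional sequence} is a sequence $(Y_1,Y_2,Y_3)$ of exceptional representations with $Y_j\perp Y_i$ for $j>i$. Let $\sigma$ be the automorphism of $\ZZ^3$ defined by
\begin{equation}\label{serre}
\chi(\sigma y,z)=-\chi(z,y).
\end{equation}
It preserves $\chi$, and $\sigma^{-1}$ is the Coxeter transformation.

\begin{prop}\label{mut}\cite{cb}, \cite[Chapter VIII]{ars}
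\begin{itemize}
\item[(i)] Two consecutive terms of an exceptional sequence, of classes $(y,z)$, can be replaced by terms of classes $(z,\pm(\chi(y,z)z-y))$, or of classes $(\pm(\chi(y,z)y-z),y)$, with suitable signs, so as to give another exceptional sequence.
\item[(ii)] If $c$ is exceptional, then so is $\sigma c$ unless $X_c$ is injective, and so is $\sigma^{-1}c$ unless $X_c$ is projective. If $X_c$ is projective, then $\sigma^jc$ is exceptional for all $j\ge0$.
\end{itemize}
\end{prop}

\section{Statement of results}\label{state}

The statements involve only arithmetic in $\ZZ^3$. For $y=(n_y,d_y,k_y)$, put
\[h_y:=d_y+n_y-k_y,\qquad\rho_y:=2k_y-d_y,\qquad\theta_\alpha(y):=d_y+\alpha k_y-n_y\mu_\alpha(v).\]
When $n_y>0$, the sign of $\theta_\alpha(y)$ is that of $\mu_\alpha(y)-\mu_\alpha(v)$. For the quiver which we shall use,
\begin{equation}\label{forms}
\begin{aligned}
\chi(y,z)&=n_yn_z+n_yd_z-d_yn_z-k_yh_z,\\
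\sigma(n,d,k)&=(d+2n-k,\ d+2n,\ d+n-k),\\
\sigma^{-1}(n,d,k)&=(n-k,\ d+2k-2n,\ d-n).
\end{aligned}
\end{equation}
Thus $q(y)=n_y^2-k_yh_y$, $\beta(v)=1-q(v)$ and $\rho_{\sigma y}=-\rho_y$.

We define \emph{triads} recursively. The initial triad is
\[(e_0,g_0,f_0):=\big((0,0,1),\ (1,1,2),\ (1,0,1)\big),\]
and each triad $(e,g,f)$ has a \emph{left child} $(e,\rho_eg-f,g)$ and a \emph{right child} $(g,\rho_fg-e,f)$. Let $\cM$ be the set of middle terms of triads. It begins
\[(1,1,2);\quad(1,2,3),\ (2,2,3);\quad(1,3,4),\ (3,6,8),\ (5,6,8),\ (3,3,4);\quad\dots\]
The triads with $e=e_0$ have middle terms $(1,b,b+1)$, $b\ge1$. Put
\[\cE:=\{\sigma^jg\mid g\in\cM,\ j\in\ZZ\}\cup\{\sigma^jf_0\mid j\ge0\}.\]

\begin{theorem}\label{t1}
Suppose that $\beta(v)\ge2$. Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if every $c\in\cE$ with $\chi(c,v)\chi(v,c)\ge q(v)$ satisfies the following conditions:
\begin{itemize}
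\item[(A)] if $\chi(c,v)>0$, then $\theta_\alpha(c)<0$;
\item[(B)] if $\chi(v,c)>0$, then $\theta_\alpha(c)>0$;
\item[(C)] if $\chi(c,v)=0$, then $\rho_c\big(k_c+\alpha(k_c-n_c)\big)>0$.
\end{itemize}
It is enough to check these for the two classes $c_0$, $c_1$ defined below.
\end{theorem}

The two classes are found by a kind of Euclidean algorithm, which we call the \emph{descent}. Let $i\ge0$ be the least integer such that $y=\sigma^{-i}v$ has $k_y\ge n_y$; thus $i=0$ if $k\ge n$. For $j\in\{i,i+1\}$, put $\ell(y):=\chi(\sigma^jy,v)$ and start at the initial triad. At a triad $(e,g,f)$,
\begin{itemize}
\item[(D1)] if $\ell(g)=0$, stop and put $c:=\sigma^jg$;
\item[(D2)] if $\ell(g)\le\ell(e)$, stop and put $c:=\sigma^jf$;
\item[(D3)] if $\ell(g)\ge\ell(f)$, stop and put $c:=\sigma^{j-1}e$.
\end{itemize}
Otherwise pass to the left child if $\ell(g)>0$ and to the right child if $\ell(g)<0$. We shall see that $i$ exists, that the three cases are mutually exclusive and that the descent stops. Put
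\begin{equation}\label{lambda}
\lambda:=\frac{n_c-k_c}{k_c}\ \text{ in (D1)},\qquad\lambda:=\frac{kn_c-nk_c}{nd_c-dn_c}\ \text{ in (D2), (D3)}.
\end{equation}
Write $c_0,\lambda_0$ for the outcome when $j$ is even and $c_1,\lambda_1$ when $j$ is odd. A zero denominator means $\lambda_0=-\infty$ or $\lambda_1=+\infty$ respectively.

\begin{theorem}\label{t2}
Suppose that $\beta(v)\ge2$. If $\chi(c,v)$ and $\chi(v,c)$ are both positive for $c=c_0$ or for $c=c_1$, then $I(v)=\emptyset$. Otherwise $\lambda_0<\frac{2n-k}{d+n}<\lambda_1$ and
\[I(v)=\{\alpha>0\mid\lambda_0<1/\alpha<\lambda_1\}.\]
\end{theorem}

The next theorem covers all other types.

\begin{theorem}\label{t3}
Suppose that $\beta(v)\le1$. Then $I(v)\ne\emptyset$ if and only if $v=\sigma^jv_0$ with $j\ge0$ and $v_0$ as in the following table.
\[\begin{array}{c|c|c|l}
v_0&u_0&u_0'&\\\hline
(1,1,1)&(1,1,1)&(1,2,0)&\\
(b+1,b+1,b)&(b+2,b+2,b+1)&(1,2,0)&b\ge1\\
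g&e&\sigma f&(e,g,f)\text{ a triad,}\\
&&&j=0\text{ if }e=e_0
\end{array}\]
In this case put $u=\sigma^ju_0$ and $u'=\sigma^ju_0'$. Then $I(v)$ consists of the $\alpha>0$ for which $1+1/\alpha$ lies strictly between $n_u/k_u$ and $n_{u'}/k_{u'}$, a zero denominator meaning $+\infty$.
\end{theorem}

From these results we deduce criteria which take the place of the conjectures.

\begin{theorem}\label{t4}
Suppose that $\beta(v)\ge2$.
\begin{itemize}
\item[(a)] If $k>n$, then $I(v)$ contains all large $\alpha$ if and only if, for every $g\in\cM$,
\begin{equation}\label{dlp}
\chi(g,v)\le0\ \text{ if }\ \frac{k_g}{n_g}>\frac kn,\qquad\chi(v,g)\le0\ \text{ if }\ \frac{k_g}{n_g}\le\frac kn.
\end{equation}
\item[(b)] If $k>\phi n$, the same condition is equivalent to $I(v)\ne\emptyset$.
\item[(c)] If $k<2n$, then $I(v)\ne\emptyset$ if and only if no $c\in\cE$ has both $\chi(c,v)>0$ and $\chi(v,c)>0$. In this case $\frac{d+n}{2n-k}\in I(v)$.
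\end{itemize}
\end{theorem}

\begin{theorem}\label{t5}\leavevmode
\begin{itemize}
\item[(a)] Neither of the conditions of Conjecture \ref{conj1} is sufficient: $I(30,37,48)$ and $I(6,7,9)$ are empty.
\item[(b)] Conjecture \ref{conj2} is false: $I(11,14,16)=\,]\frac12,6[$.
\item[(c)] Conjecture \ref{conj2} is true for $k/n>\phi$, and has counterexamples with $k/n$ arbitrarily close to $\phi$.
\end{itemize}
\end{theorem}

\section{Reduction to a quiver}\label{quiver}

From now on, $Q$ is the quiver whose representations are diagrams
\[Y=(Y_1\rightrightarrows Y_0\leftarrow Y_2).\]
We write the class of $Y$ as $(\dim Y_0-\dim Y_1,\ \dim Y_1,\ \dim Y_2)$. The Euler form
\[\sum_i\dim Y_i\dim Z_i-(2\dim Y_1+\dim Y_2)\dim Z_0\]
is then the form $\chi$ of \eqref{forms}, and the formula for $\sigma$ is checked by substitution in \eqref{serre}.

To a coherent system $(E,V)$ with $E$ globally generated we attach
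\[\Phi(E,V):=\big(H^0(E(-1))\rightrightarrows H^0(E)\leftarrow V\big),\]
where the two parallel maps are multiplication by the homogeneous coordinates. Its class is the type of $(E,V)$. By Kronecker's classification, $E\mapsto(H^0(E(-1))\rightrightarrows H^0(E))$ is an equivalence between globally generated bundles and preprojective Kronecker modules. Submodules of preprojective modules are preprojective, and every other indecomposable Kronecker module has $\dim Y_0\le\dim Y_1\ne0$. In particular $\Phi$ is fully faithful.

\begin{prop}\label{equiv}
$G(\alpha;n,d,k)\ne\emptyset$ if and only if there is a $\theta_\alpha$-stable representation of class $v$.
\end{prop}
\begin{proof}
Note that $\mu_\alpha(v)>0$. Let $Y$ be $\theta_\alpha$-stable of class $v$. A non-zero kernel of $Y_2\to Y_0$, or a non-preprojective indecomposable summand of $Y_1\rightrightarrows Y_0$, would give a subrepresentation with $\theta_\alpha>0$. So $Y=\Phi(E,V)$ for some $(E,V)$. Let $(E',V')$ be a non-zero proper subsystem and let $E''$ be the sum of the line bundle summands of $E'$ of degree $\ge0$. Then $\Phi(E'',V')$ is a proper subrepresentation of $Y$, and $\theta_\alpha(E',V')\le\theta_\alpha(E'',V')\le0$. The first inequality is strict if $E''\ne E'$ and the second is strict if $E''\ne0$. Hence $(E,V)$ is $\alpha$-stable.

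Conversely, let $(E,V)$ be $\alpha$-stable. A non-zero subrepresentation of $\Phi(E,V)$ has the form $\Phi(E',V')$ and comes from a morphism $E'\to E$ which is injective on $H^0(E')$ and on $H^0(E'(-1))$. Its image $E''$ is globally generated, so $\deg E''\ge\deg E'$, while $\operatorname{rk}E''\le\operatorname{rk}E'$. Hence $\theta_\alpha(E',V')\le\theta_\alpha(E'',V')\le0$. Equality throughout forces $(E',V')$ to have type $v$, and then the subrepresentation is not proper.
\end{proof}

A \emph{wall} for $v$ is a non-zero linear form $\theta$ with $\theta(v)=0$ for which there are $\theta$-semistable but no $\theta$-stable representations of class $v$. Every linear form vanishing on $v$ can be written
\[\theta^{A,B}(y)=Ad_y+Bk_y-n_y(Ad+Bk)/n.\]
Every representation of class $v$ has a subrepresentation of class $(n,d,0)$, so semistable ones exist only if $B\ge0$. For $\theta=\theta^{A,B}\ne0$ with $B\ge0$, put $\lambda(\theta):=A/B\in[-\infty,\infty]$. Thus $\lambda(\theta_\alpha)=1/\alpha$. If $\chi(u,v)=0$, then
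\begin{equation}\label{chiu}
\chi(u,\cdot)=\theta^{n_u-k_u,\,k_u}.
\end{equation}
Let $r:=(1,-1,2)$ and $\lambda_*:=\frac{2n-k}{d+n}$. We have $\chi(y,r)=\chi(r,y)=\rho_y$ for all $y$. Moreover $n\theta^{A,B}(r)=B(2n-k)-A(d+n)$, so that
\begin{equation}\label{side}
\theta(r)\text{ has the same sign as }\lambda_*-\lambda(\theta).
\end{equation}
Let $J(v)$ be the set of $\lambda\in\RR$ for which there is a $\theta^{\lambda,1}$-stable representation of class $v$. It is empty unless $v$ is a Schur root. By Proposition \ref{equiv},
\begin{equation}\label{IJ}
I(v)=\{\alpha>0\mid1/\alpha\in J(v)\}.
\end{equation}

\begin{lem}\label{walls}\leavevmode
\begin{itemize}
\item[(i)] If $v$ is a Schur root, then $J(v)$ is an open interval containing $\lambda_*$, and $\lambda(\theta)$ is an end-point of $J(v)$ for every wall $\theta$.
\item[(ii)] If $q(v)<0$ and there are walls $\theta$, $\theta'$ with $\lambda(\theta)\ne\lambda(\theta')$, then $v$ is a Schur root.
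\end{itemize}
\end{lem}
\begin{proof}
Let $Y$ be general of class $v$ and let $S$ be the finite set of classes of its non-zero proper subrepresentations. These classes occur in every representation of class $v$. So $\theta$-semistable representations exist exactly when $\theta\le0$ on $S$, and $\theta$-stable ones exactly when $\theta<0$ on $S$. The first condition defines a closed convex cone $D$ in the plane of forms vanishing on $v$. If $\pm\theta\in D$, then $\theta$ vanishes on the composition factors of $Y$. These include all three simple representations, so $\theta=0$. Thus $D$ contains no line.

(i) By Proposition \ref{general}(ii), $\kappa_v<0$ on $S$. So no element of $S$ is proportional to $v$, and stable representations exist exactly for $\theta$ in the interior of $D$. Walls therefore lie on the boundary of $D$. Since $\kappa_v(r)=0$, we have $\lambda(\kappa_v)=\lambda_*$.

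(ii) As $D$ contains no line, $\theta$ and $\theta'$ are linearly independent. Both vanish on any direct summand of $Y$, whose class is therefore proportional to $v$. Hence $\chi<0$ on any pair of non-zero summands, and Proposition \ref{general}(iii) shows that $v$ is a Schur root.
\end{proof}

The form $q$ has signature $(2,1)$ and is positive definite on the plane $d_y=0$. So the non-zero $y\in\RR^3$ with $q(y)\le0$ form two connected components $P$ and $-P$, where
\[P:=\{y\mid q(y)\le0,\ d_y>0\}\]
is a convex cone. On $P$ we have $k_y,h_y\ge0$, so its integral points are effective. Since $\sigma(1,1,1)=(2,3,1)$, we have $\sigma P=P$.

\begin{lem}\label{triads}
Let $(e,g,f)$ be a triad.
\begin{itemize}
\item[(i)] $q(e)=q(g)=q(f)=1$, $\chi(e,g)=\chi(e,f)=\chi(g,f)=0$ and
\[\chi(g,e)=\rho_f,\qquad\chi(f,g)=\rho_e,\qquad\chi(f,e)=\rho_e\rho_f-\rho_g.\]
\item[(ii)] $\rho_e^2+\rho_g^2+\rho_f^2-\rho_e\rho_g\rho_f=5$.
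\item[(iii)] $\rho_g>\rho_e,\rho_f\ge2$; $\ d_g>d_e,d_f$; and $k_g>n_g\ge1$.
\item[(iv)] $\sigma^{-1}e=-e+\rho_fg-\rho_gf$ and $\sigma f=-f+\rho_eg-\rho_ge$.
\end{itemize}
Moreover, $e_0$, the elements of $\cE$ and the classes $\sigma^j(1,b,0)$ with $b,j\ge0$ are all exceptional.
\end{lem}
\begin{proof}
Statements (i)--(iii) hold for the initial triad, where $(\rho_e,\rho_g,\rho_f)=(2,3,2)$. If (i) holds for $(e,g,f)$ and $g'=\rho_eg-f$, bilinearity gives
\[q(g')=1,\quad\chi(e,g')=\chi(g',g)=0,\quad\chi(g',e)=\rho_g,\quad\chi(g,g')=\rho_e,\]
and $\chi(g,e)=\rho_e\rho_g-\rho_{g'}$. This is (i) for the left child, and the right child is similar. Equation (ii) is preserved on replacing $\rho_f$ by $\rho_e\rho_g-\rho_f$ or $\rho_e$ by $\rho_f\rho_g-\rho_e$. Given $\rho_e,\rho_f\ge2$, the inequalities $L(g)\ge L(e),L(f)\ge0$ for a linear form $L$ pass to both children, as do the strict inequalities $L(g)>L(e),L(f)\ge0$. Taking $L(y)=\rho_y$, $d_y$, $n_y$ and $k_y-n_y$ gives (iii). By (i), the classes $e,g,f$ form a basis, and (iv) follows on pairing both sides with them and using \eqref{serre}.

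The representations $\Phi(\cO,H^0(\cO))$, $\Phi(\cO(1),H^0(\cO(1)))$ and $(0\rightrightarrows0\leftarrow\CC)$ have classes $f_0,g_0,e_0$. They have only scalar endomorphisms, and there is no non-zero morphism from a later one to an earlier one. By (i) they form an exceptional sequence. By Proposition \ref{mut}(i) and induction, $(f,g,e)$ comes from an exceptional sequence for every triad; the signs are fixed by $k_g>0$.

The indecomposable projectives have classes $(1,0,0)$, $(1,1,0)$, $f_0$, and the injectives have classes $(-1,2,1)$, $(-1,1,0)$, $e_0$. All of these have $|\rho|\le2$, whereas $|\rho_{\sigma^jg}|\ge3$ for $g\in\cM$. The last assertion now follows from Proposition \ref{mut}(ii) and the formula $\sigma(1,b,b+1)=(1,b+2,0)$.
\end{proof}

\section{Necessary conditions}\label{nec}

In this section we show how an exceptional class produces subrepresentations and walls. For an exceptional class $c$, write
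\[m:=\chi(c,v),\qquad m':=\chi(v,c),\qquad w:=v-mc,\qquad w':=v-m'c.\]
Then
\[\chi(c,w)=\chi(w',c)=0,\qquad q(w)=q(w')=q(v)-mm'.\]
The function $q$ is convex on the line $v+\RR c$. If this line meets $P$, it does not pass through $0$, since $q(c)=1$; all its points with $q\le0$ then lie in $P$. Consequently $w\in P$ implies $w'\in P$, and
\begin{equation}\label{crit}
\text{if $v\in P$ and $mm'\ge q(v)$, then $w\in P$.}
\end{equation}

\begin{prop}\label{sub}
Suppose that $w\in P$; here $v$ may be any effective class. If $m>0$, every representation of class $v$ has a proper subrepresentation of class $mc$. If $m'>0$, every such representation has a proper quotient of class $m'c$. If both $m$ and $m'$ are positive, $v$ is not a Schur root.
\end{prop}
\begin{proof}
By Proposition \ref{kron}, general representations $W$, $W'$ of classes $w$, $w'$ satisfy $X_c\perp W$ and $W'\perp X_c$. The first two assertions follow from Proposition \ref{general}(i). If $m,m'>0$ and $v$ were a Schur root, then $\kappa_v(c)$ would be both negative and positive.
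\end{proof}

\begin{prop}\label{wall1}
Suppose that $w\in P$, that $\rho_c\ne0$ and that exactly one of $m$, $m'$ is positive. Then $\theta:=\chi(w',\cdot)-\chi(\cdot,w)$ is a wall for $v$, with
\[\theta(c)=0,\qquad\theta(r)=(m-m')\rho_c.\]
\end{prop}
\begin{proof}
The two values are immediate, and show that $\theta\ne0$. With $W$, $W'$ as above, \eqref{perp} shows that $X_c$ is semistable for both $\chi(w',\cdot)$ and $-\chi(\cdot,w)$, hence for $\theta$. By Proposition \ref{kron}, $w$ and $w'$ are multiples of Schur roots. So, by Proposition \ref{general}(ii) and openness, $W$ is $\kappa_w$-semistable and $W'$ is $\kappa_{w'}$-semistable. Now
\[\theta=\kappa_w+(m-m')\chi(c,\cdot)=\kappa_{w'}-(m'-m)\chi(\cdot,c).\]
If $m>0\ge m'$, the first expression and \eqref{perp} show that $W$ is $\theta$-semistable, and hence so is $X_c^m\oplus W$. If $m'>0\ge m$, the second expression shows likewise that $W'\oplus X_c^{m'}$ is $\theta$-semistable. In both cases Proposition \ref{sub} excludes $\theta$-stable representations of class $v$.
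\end{proof}

\begin{prop}\label{wall2}
Suppose that $\chi(c,v)=0$. Suppose also that either $q(v)\le0$, or $v$ is a sum of two or more effective classes $y$ with $\chi(c,y)=0$ and $q(y)\le1$. Then $\chi(c,\cdot)$ is a wall for $v$.
\end{prop}
\begin{proof}
By Proposition \ref{kron}, the general representation of class $v$ lies in $X_c^\perp$ and is not a simple object of that category. It is $\chi(c,\cdot)$-semistable by \eqref{perp}, and a non-zero proper subobject in $X_c^\perp$ prevents it from being stable.
\end{proof}

\begin{cor}\label{necessary}
If $\beta(v)\ge2$ and $\alpha\in I(v)$, then every $c\in\cE$ with $mm'\ge q(v)$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{cor}
\begin{proof}
Conditions (A) and (B) follow from \eqref{crit} and Propositions \ref{equiv} and \ref{sub}. Let $m=0$. By \eqref{chiu} and \eqref{side}, the inequality in (C) says that $1/\alpha$ and $\lambda_*$ lie strictly on the same side of $\lambda(\chi(c,\cdot))$. This holds by Proposition \ref{wall2} and Lemma \ref{walls}(i).
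\end{proof}

\section{Existence for \texorpdfstring{$\beta\ge2$}{beta at least 2}}\label{exist1}

We now show that the descent finds a wall on each side of $\lambda_*$, unless it shows that $v$ is not a Schur root. Write $\sigma^{-j}v=(n_j,d_j,k_j)$ and $h_j=d_j+n_j-k_j$. The descent with index $j$ will be studied under the hypothesis
\begin{equation}\label{start}
k_j>0,\qquad h_j>0,\qquad k_j\ge n_j>-h_j.
\end{equation}

\begin{lem}\label{begin}
If $\sigma^{-j}v$ is effective for all $j\ge0$, there is a least $i\ge0$ with $k_i\ge n_i$, and $n_i>0$. If $q(v)<0$, this applies, and \eqref{start} holds for $j=i$ and $j=i+1$.
\end{lem}
\begin{proof}
By \eqref{forms}, $n_{j+1}=n_j-k_j$ and $n_{j-1}=n_j+h_j$. So $n_0\ge n_1\ge\cdots$, and $n_{j-1}-n_{j+1}=d_j+n_j>0$ as long as $n_j>0$. Hence there is a least $i$ with $n_{i+1}\le0$, which gives the first assertion. If $q(v)<0$, then $\sigma^{-j}v\in P$ and $k_j,h_j>0$ for all $j\in\ZZ$. The $n_j$ are then strictly decreasing, so $n_{j-1}>0\ge n_{j+1}$ for $j=i,i+1$.
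\end{proof}

\begin{prop}\label{descent}
Suppose that $q(v)\le1$, $j\ge0$ and \eqref{start} holds. Then $\ell(e)<0<\ell(f)$ throughout the descent, which stops at a class $c\in\cE$. Moreover,
\begin{itemize}
\item in case {\rm(D1)}, $m=0$ and $(-1)^j\rho_c>0$;
\item in case {\rm(D2)}, $m>0$, $(-1)^j\rho_c>0$ and $mm'\ge q(v)$;
\item in case {\rm(D3)}, $m'>0$, $(-1)^j\rho_c<0$, $mm'>q(v)$ and $e\in\cM$.
\end{itemize}
If $k_j>n_j$, then in case {\rm(D2)} we have $mm'>q(v)$ and $f\in\cM$.
\end{prop}
\begin{proof}
At a triad $(e,g,f)$, write $(\ell_1,\ell_2,\ell_3):=(\ell(e),\ell(g),\ell(f))$. Initially this is $(-h_j,\ k_j-h_j-n_j,\ k_j)$. Each step preserves $\ell_1<0<\ell_3$ and strictly decreases the positive integer $\ell_3-\ell_1$. So the descent stops.

A triad has $e=e_0$ only if it is reached by left steps alone. As $\rho_{e_0}=2$, these steps preserve $\ell_3-\ell_2=h_j+n_j>0$. So $e\in\cM$ in case (D3). Similarly $\ell_2-\ell_1=k_j-n_j\ge0$ whenever $f=f_0$. So in case (D2) either $f\in\cM$, or $f=f_0$, $k_j=n_j$ and $\ell_1=\ell_2$. It follows that $c\in\cE$. The sign of $\rho_c$ is given by Lemma \ref{triads}(iii), and case (D1) is clear.

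By Lemma \ref{triads}(i),
\[\sigma^{-j}v=\ell_1e+(\ell_2-\rho_f\ell_1)g+(\ell_3-\rho_e\ell_2+\rho_g\ell_1)f.\]
Applying $\ell$, we obtain
\begin{equation}\label{qell}
q(v)=\ell_1^2+\ell_2^2+\ell_3^2-\rho_f\ell_1\ell_2-\rho_e\ell_2\ell_3+\rho_g\ell_1\ell_3.
\end{equation}

In case (D2), we have $m=\ell_3>0$ and $m'=\ell_3-\rho_e\ell_2+\rho_g\ell_1$. Put $s:=\ell_2/\ell_1\ge1$ and $p(T):=T^2-\rho_fT+1$. Then
\[q(v)-mm'=\ell_1^2\,p(s).\]
This is zero if $f=f_0$. Otherwise $\rho_f\ge3$, so $p(1)<0$, and by Lemma \ref{triads}(ii)
\[p(\rho_g/\rho_e)=(5-\rho_f^2)/\rho_e^2<0.\]
Suppose that $p(s)\ge0$. Then $s$ is at least the larger root of $p$, so $s>\rho_g/\rho_e$ and
\[m'=\ell_3+|\ell_1|(\rho_es-\rho_g)>\ell_3\ge1.\]
This gives $q(v)\ge mm'>1$, a contradiction. Hence $mm'>q(v)$.

In case (D3), \eqref{serre} and Lemma \ref{triads}(iv) give $m'=-\ell_1>0$ and $m=-\ell_1+\rho_f\ell_2-\rho_g\ell_3$. The previous argument applies after replacing $(\ell_1,\ell_2,\ell_3)$ by $(-\ell_3,-\ell_2,-\ell_1)$ and interchanging $\rho_e$ with $\rho_f$ and $m$ with $m'$. This leaves \eqref{qell} unchanged.
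\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{begin} and Proposition \ref{descent}, $c_0$ and $c_1$ are defined and satisfy $mm'\ge q(v)$. So $w\in P$ for both, by \eqref{crit}. If one of them has $m,m'>0$, then $I(v)=\emptyset$ by Proposition \ref{sub}.

Otherwise each descent yields a wall $\theta$, by Proposition \ref{wall2} in case (D1) and by Proposition \ref{wall1} in the other cases. The value $\theta(r)$ is $\rho_c$ or $(m-m')\rho_c$ respectively, and has the sign $(-1)^j$ by Proposition \ref{descent}. By \eqref{side}, $\lambda(\theta)<\lambda_*$ for even $j$ and $\lambda(\theta)>\lambda_*$ for odd $j$.

Moreover $\lambda(\theta)$ is given by \eqref{lambda}. In case (D1) this is \eqref{chiu}. In the other cases, $\theta(c)=0$ reads
\[A(nd_c-dn_c)=B(kn_c-nk_c),\]
and the two brackets do not both vanish because $c$ is not proportional to $v$. Lemma \ref{walls} now shows that $v$ is a Schur root and that $J(v)=\,]\lambda_0,\lambda_1[$. The result follows from \eqref{IJ}.
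\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Necessity is Corollary \ref{necessary}. Suppose that $c_0$ and $c_1$ satisfy (A)--(C). By (A) and (B), neither has $m,m'>0$, so $J(v)=\,]\lambda_0,\lambda_1[$. We must show that $1/\alpha$ lies strictly on the same side of each finite $\lambda_\epsilon$ as $J(v)$ does. In case (D1) this is condition (C), as in the proof of Corollary \ref{necessary}. In case (D2), the affine function $\lambda\mapsto\theta^{\lambda,1}(c_\epsilon)$ vanishes at $\lambda_\epsilon$. It is negative on $J(v)$ by Proposition \ref{sub}, and negative at $1/\alpha$ by (A). Case (D3) follows in the same way from (B).
\end{proof}

\begin{ex}\label{ex1}
Let $v=(11,14,16)$, so that $\beta(v)=24$ and $i=0$. For $j=0$, the successive values of $(\ell_1,\ell_2,\ell_3)$ are
\[(-9,-4,16),\quad(-4,1,16),\quad(-4,-13,1).\]
We stop in case (D2) with $c_0=(2,2,3)$, $m=1$, $m'=0$ and $\lambda_0=\frac16$. For $j=1$, the values are $(-16,-8,3)$ and $(-8,0,3)$. We stop in case (D1) with $c_1=(3,6,1)$ and $\lambda_1=2$. Hence $I(v)=\,]\frac12,6[$.

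For $v=(4,7,3)$, both descents stop in case (D1), with $c_0=(8,8,7)$ and $c_1=(8,16,3)$. This recovers the interval $]\frac35,7[$ of \cite[Theorem 8.4]{ln2}.
\end{ex}

\section{Existence for \texorpdfstring{$\beta\le1$}{beta at most 1}}\label{exist2}

The same descent classifies the remaining Schur roots.

\begin{prop}\label{class}
Suppose that $q(v)\ge0$. Then $v$ is a Schur root if and only if it is one of the types listed in Theorem \ref{t3}.
\end{prop}
\begin{proof}
Since $\chi((1,2,0),y)=d_y-n_y$, Proposition \ref{kron} with $c=\sigma^j(1,2,0)$ shows that $\sigma^j(1,1,1)$ is a Schur root for $j\ge0$ and that its proper multiples are not. The other listed types are exceptional by Lemma \ref{triads}, since $(b+1,b+1,b)=\sigma(1,b-1,0)$.

Conversely, let $v$ be a Schur root, so that $q(v)\in\{0,1\}$. If $v=\sigma^j(1,b,0)$ or $v=\sigma^j(1,b,b+1)$ with $b,j\ge0$, then $v$ is listed, because $\sigma(1,b,b+1)=(1,b+2,0)$ and $d,k\ge1$. This covers the case where some $\sigma^{-j}v$ with $j\ge0$ is the class of an indecomposable projective. It also shows that every type $\sigma^jg$ with $g\in\cM$ and $j\ge0$ is listed.

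By Proposition \ref{mut}(ii) and the equality $\sigma P=P$, we may now assume that all $\sigma^{-j}v$ with $j\ge0$ are effective. Take $i$ as in Lemma \ref{begin} and put $v':=\sigma^{-i}v$. Then $k_i\ge n_i\ge1$ and $k_ih_i=n_i^2-q(v)\ge0$. If $h_i=0$, then $v'=(1,b,b+1)$, a case already treated. If $k_i=n_i$, then $q(v)=n_i(n_i-d_i)$, so $v'$ is $f_0$ or a multiple of $(1,1,1)$, and again we are done. Otherwise $k_i>n_i$ and \eqref{start} holds, and we run the descent with $j=i$.

Suppose that it stops in case (D2) or (D3). Then $mm'>q(v)\ge0$, so $m$ and $m'$ are both positive. If $q(v)=0$, this contradicts \eqref{crit} and Proposition \ref{sub}. If $q(v)=1$, both $v$ and $c$ are exceptional, and $q$ takes the negative value $1-mm'$ on $v-mc$ and on $c-m'v$. These two classes cannot both lie in $-P$, since
\[m'(v-mc)+(c-m'v)=(1-mm')c\notin-P.\]
So one of them lies in $P$. Proposition \ref{sub}, with the roles of $v$ and $c$ interchanged if necessary, shows that $v$ or $c$ is not a Schur root. This is again a contradiction.

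The descent therefore stops in case (D1), at a triad $(e,g,f)$. Put $s:=\ell_3>0$ and $t:=-\ell_1>0$. Then
\[v'=sf+t\sigma^{-1}e,\qquad q(v)=s^2+t^2-\rho_gst.\]
Since $\rho_g^2-4$ is not a square, $q(v)=1$. Define $U_0=0$, $U_1=1$ and $U_{l+1}=\rho_gU_l-U_{l-1}$. Then $\{s,t\}=\{U_l,U_{l+1}\}$ for some $l\ge1$. Indeed $s\ne t$, and if $s>t$, then $(t,\rho_gt-s)$ is another solution with $0\le\rho_gt-s=(t^2-1)/s<t$, so we can use induction.

Put $z_l:=U_{l+1}f+U_l\sigma^{-1}e$. Then $z_0=f$, $z_1=\rho_fg-e$ by Lemma \ref{triads}(iv), and $z_{l+1}=\rho_gz_l-z_{l-1}$. So $(g,z_l,z_{l-1})$ is a triad for all $l\ge1$. In the same way, with $z_l':=U_{l+1}e+U_l\sigma f$, each $(z'_{l-1},z'_l,g)$ is a triad. Now $v'$ is $z_l$ or $\sigma^{-1}z_l'$. The latter has negative first coordinate by Lemma \ref{triads}(iii), so $v'=z_l\in\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In view of Proposition \ref{class}, we may assume that $v$ is listed. We claim that $\chi(u,\cdot)$ and $\chi(u',\cdot)$ are walls.

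In the first row, Proposition \ref{wall2} applies to $u'$. For $u=v$, apply Proposition \ref{wall1} with $c=\sigma^jf_0$. Here $m=1$, $m'=0$, $w=\sigma^{-1}v$ and $w'=v$, so the wall is $2\chi(v,\cdot)$.

In the other rows $u$ and $u'$ are exceptional. We apply Proposition \ref{wall2} to the images under $\sigma^j$ of the following decompositions, using the first for $u$ and the second for $u'$:
\begin{align*}
(b+1,b+1,b)&=bf_0+(1,b+1,0)=b(1,1,1)+(1,1,0),\\
g&=f+(g-f)=e+(g-e).
\end{align*}
By Lemma \ref{triads}, $q(g-f)=2-\rho_e\le0$ and $q(g-e)=2-\rho_f\le0$, and both classes lie in $P$. So the image of each summand is exceptional or lies in $P$; for $\sigma^je$ this uses the restriction on $j$ in the table. The claim follows.

The classes $u$, $u'$ are not proportional; in the last row this is because $\chi(e,f)=0$ and $\chi(\sigma f,f)=-1$. Since $n_{\sigma y}=n_y+k_{\sigma y}$, induction on $j$ gives $n_{u'}>k_{u'}\ge0$, and $n_u>0$ unless $u=e_0$. By Lemma \ref{walls}(i) and \eqref{chiu}, the end-points of $J(v)$ are $n_u/k_u-1$ and $n_{u'}/k_{u'}-1$. The second is positive, so $I(v)$ is non-empty and is as stated.
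\end{proof}

\begin{cor}\label{rigid}
If $k>n$ and $\beta(v)\le1$, then $I(v)\ne\emptyset$ if and only if $v\in\cM$. For any triad $(e,g,f)$, we have $I(g)=\,]h_f/n_f,\infty[$.
\end{cor}
\begin{proof}
The listed types with $j\ge1$ have $k<n$, again because $n_{\sigma y}=n_y+k_{\sigma y}$. For the interval, note that $n_e/k_e<1$ and $n_{\sigma f}/k_{\sigma f}=1+n_f/h_f$.
\end{proof}

\begin{ex}
For $v=(6,7,4)=\sigma^2(1,1,1)$, we have $u=v$ and $u'=(9,12,5)$. So $I(v)=\,]\frac54,2[$, in agreement with \cite[Proposition 10.1]{ln2}.
\end{ex}

\section{Existence for large \texorpdfstring{$\alpha$}{alpha} and the conjectures}\label{large}

For $y$ with $n_y,k_y>0$, put $x_y:=n_y/k_y$. Then
\begin{equation}\label{parab}
\frac{d_y+n_y}{k_y}=1+x_y^2-\frac{q(y)}{k_y^2}.
\end{equation}
Suppose that $k>n$, $q(v)<0$ and $g\in\cM$. If $x_g\ge x_v$, then \eqref{parab} gives $d_g/n_g<d/n$, because $x+1/x$ is decreasing on $]0,1[$. Hence
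\begin{equation}\label{compare}
\begin{aligned}
&\theta_\alpha(g)<0\text{ for all }\alpha&&\text{if }x_g\ge x_v,\\
&\theta_\alpha(g)>0\text{ for large }\alpha&&\text{if }x_g<x_v.
\end{aligned}
\end{equation}
Recall also that a non-zero morphism between non-isomorphic $\alpha$-stable coherent systems strictly increases the $\alpha$-slope. Since $\Phi$ is fully faithful, it follows that, for distinct types $y$ and $z$,
\begin{equation}\label{hom}
\text{if $\alpha\in I(y)\cap I(z)$ and $\chi(y,z)>0$, then $\mu_\alpha(y)<\mu_\alpha(z)$.}
\end{equation}

\begin{lem}\label{fail}
Suppose that $k>n$, $\beta(v)\ge2$ and $I(v)$ does not contain all large $\alpha$. Then one of $c_0$, $c_1$ belongs to $\cM$ and violates \eqref{dlp}.
\end{lem}
\begin{proof}
Here $i=0$, and $k_j>n_j$ for $j=0,1$. By Proposition \ref{descent}, $c_0$ and $c_1$ lie in $\sigma^{-1}\cM\cup\cM\cup\sigma\cM$. We check (A)--(C) for large $\alpha$ for each kind of class.

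If $c\in\sigma^{-1}\cM$, then $n_c<0$ and $d_c,k_c\ge0$. So $\chi(c,v)<0$ and $\theta_\alpha(c)>0$, and the conditions hold.

If $c\in\sigma\cM$, then $n_c>k_c\ge0$, $h_c>0$ and $\rho_c<0$. So (A) and (C) hold for large $\alpha$. Also $d>n$ by \eqref{parab}, so
\[\chi(v,c)=(n-k)h_c+nk_c-dn_c<0\]
and (B) is vacuous.

If $c\in\cM$, then (C) holds because $\rho_c>0$ and $k_c>n_c$. If $c$ also satisfies \eqref{dlp}, then (A) and (B) hold for large $\alpha$ by \eqref{compare}. The lemma now follows from Theorem \ref{t1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
(a) Sufficiency follows from Lemma \ref{fail}. Necessity follows from Corollary \ref{rigid}, \eqref{compare} and \eqref{hom}.

(b) Suppose that $k>n$ and that $I(v)$ is non-empty and bounded. We must show that $k<\phi n$. Let $g\in\{c_0,c_1\}$ be given by Lemma \ref{fail}. It satisfies (A) and (B) for some $\alpha$. If $x_g\ge x_v$, then $\chi(v,g)>0$, and (B) contradicts \eqref{compare}. So $x_g<x_v$ and $\chi(g,v)>0$, and then (A) and (B) give $\chi(v,g)\le0$. Hence
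\[0<\frac{\chi(g,v)-\chi(v,g)}{kk_g}=(2x_g-1)\frac{d+n}k-(2x_v-1)\frac{d_g+n_g}{k_g}.\]
By \eqref{parab}, $\frac{d+n}k>\frac{d_g+n_g}{k_g}>0$. The right-hand side would therefore be negative if $x_g\le\frac12$. So $x_g>\frac12=x_{g_0}$. Corollary \ref{rigid} and \eqref{hom}, with $\alpha$ large, now give $\chi(g_0,g)\le0$. On the other hand, by \eqref{parab},
\begin{equation}\label{gold}
\frac{\chi(g_0,g)}{k_g}=\frac{2k_g-d_g-2n_g}{k_g}=1-x_g-x_g^2+\frac1{k_g^2}.
\end{equation}
Thus $x_g^2+x_g>1$, and $x_v>x_g>1/\phi$ as required.

(c) If such a $c$ exists, it cannot satisfy both (A) and (B), so $I(v)=\emptyset$ by Theorem \ref{t1}. If not, then $1/\lambda_*\in I(v)$ by Theorem \ref{t2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
(a) The type $(30,37,48)$ has $a=2$, $t=23$ and $\beta=13$, and satisfies condition (a) of Conjecture \ref{conj1}. For $c=(5,6,8)$ we find $(m,m')=(3,1)$. The type $(6,7,9)$ has $a=2$, $t=5$ and $\beta=1$, and satisfies condition (b). For $c=(2,2,3)$ we find $(m,m')=(2,1)$. By \eqref{crit} and Proposition \ref{sub}, neither type is a Schur root.

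(b) This is Example \ref{ex1}; here $a=2$ and $t=8$.

(c) The first assertion follows from Theorem \ref{t4} and Corollary \ref{rigid}. For the second, let $g$ run through the middle terms of the infinitely many triads with left term $g_0$. Then $\chi(g_0,g)=0$ and $k_g\to\infty$. By \eqref{gold}, $k_g/n_g$ tends to $\phi$ from below.

Fix such a $g$ and put $y:=g+(0,1/n_g,0)$. Then
\[\chi(y,g)=0,\qquad\chi(g,y)=2-\frac{k_g}{n_g}>0,\qquad q(y)=1-\frac{k_g}{n_g}<0.\]
The first and third coordinates are free on the plane $\chi(\cdot,g)=0$. Moving $y$ to a suitable nearby rational point of this plane and clearing denominators, we obtain a type $v$ with
\[\chi(v,g)=0,\qquad\chi(g,v)>0,\qquad q(v)<0,\qquad1<\frac kn<\frac{k_g}{n_g},\]
and with $k/n$ as close to $k_g/n_g$ as we wish. We can also arrange that $n$ does not divide $d$, and $d>n$ by \eqref{parab}. So $v$ satisfies the hypotheses of Conjecture \ref{conj2}. By Proposition \ref{kron}, $v$ is a Schur root. Since $k<2n$, Lemma \ref{walls}(i) gives $1/\lambda_*\in I(v)$. But $g$ violates \eqref{dlp}, so $I(v)$ is bounded.
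\end{proof}

\end{document}
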